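\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
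\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{\textbf{On vector fields of K-semistable manifolds with arbitrary polarization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a rigidity theorem for vector fields on a complex projective manifold $X$ of dimension $n$ that admits a K-semistable polarization $L$. Every vector field is determined by its $2$-jet at a general point, and $\dim\Aut(X)\le n(n+2)$, with equality only for projective space. No relation between $L$ and the canonical class is assumed. Both statements follow from a semistable counterpart of the Matsushima--Lichnerowicz theorem: the Lie algebra of $\Aut(X,L)$ degenerates to a subalgebra of the Lie algebra of a reductive group acting faithfully on a variety of dimension $n$. As an application we obtain an obstruction to K-semistability that holds for all polarizations at once and depends only on the birational class of a group action.
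\end{abstract}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$, and let $L$ be an ample line bundle. If $c_1(L)$ contains a K\"ahler metric of constant scalar curvature, then $\Aut(X,L)$ is reductive by the theorem of Matsushima and Lichnerowicz \cite{Mat,Lic}. This forces $\dim\Aut(X)\le n(n+2)$, and it prevents a nonzero vector field from vanishing to order three. For general manifolds there are no such bounds, as Hirzebruch surfaces show.

K-semistability is a much weaker condition than the existence of such a metric, and it does not imply reductivity. In geometric invariant theory, however, a semistable point specializes to a point with reductive stabilizer, and so its stabilizer is still constrained. One is led to ask whether the bounds above hold for all K-semistable manifolds.

For $L=-K_X$ they do. In that case $X$ has a K-polystable degeneration \cite{LWX}, whose automorphism group is reductive \cite{ABHX}. For other polarizations this degeneration theory is not available. The bounds hold under uniform versions of K-polystability, which produce a metric of constant scalar curvature \cite{BJ2,DZ,Tru}. Abban, Cascini and Cheltsov \cite{ACC} proved reductivity for K-polystable polarizations of smooth Fano threefolds, using the classification. Codogni and Dervan \cite{CD} proposed to destabilize varieties with nonreductive automorphism group by the Loewy filtration, but Ito \cite{Ito} showed that this filtration need not destabilize. To our knowledge, no bound on $\dim\Aut(X)$ depending only on $n$ was known for K-semistable, or even K-polystable, polarized manifolds.

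In this paper we answer the question in every dimension and for every polarization. K-semistability has its usual meaning: the Donaldson--Futaki invariant of every test configuration is nonnegative. A \emph{degeneration} of a Lie algebra $\fh$ is a Lie algebra whose bracket lies in the closure of the $\mathrm{GL}(\fh)$-orbit of the bracket of $\fh$.

\begin{thm*}[= Theorem \ref{thm: main}]
Let $(X,L)$ be a K-semistable polarized manifold of dimension $n$.
\begin{enumerate}[(1)]
\item Some degeneration of $\Lie\Aut(X,L)$ embeds in the Lie algebra of a reductive group that acts faithfully on a projective variety of dimension $n$.
\item At a general point of $X$, the vector fields vanishing to order at least $2$ form a space of dimension at most $n$, and no nonzero vector field vanishes to order at least $3$.
\item We have $\dim\Aut(X)\le n(n+2)$, with equality if and only if $X\cong\PP^n$.
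\end{enumerate}
\end{thm*}

Bounds of the form (2) and (3) were conjectured by Hwang and Mok \cite{HM} for a different class, Fano manifolds of Picard number one, and proved by them under assumptions on minimal rational curves. Our theorem says nothing about the K-unstable members of that class.

The proof does not construct a K-polystable degeneration of $(X,L)$. It works with the adjoint bundles $kL+jK_X$ for $j>0$. From the additive subgroups of $\Aut(X,L)$ we build filtrations of total weight zero. Kawamata--Viehweg vanishing bounds each of them from below by a valuative expression, and K-semistability forces equality. This equality makes the monodromy filtration of an additive subgroup finitely generated on an adjoint ring. We get a reduced degeneration with an action of $\mathrm{SL}_2$, and we show that the limits of all our vector fields survive on each component. The valuative equality passes to the components, so the construction can be repeated until no vector field is left in the unipotent radical.

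Several ingredients have earlier counterparts. The lower bound is a non-Archimedean form of positivity of direct images \cite{Ber,BP}. Varying the polarization in the canonical direction is basic to \cite{BJ1,DZ}. Extension across a punctured surface is used to prove reductivity in \cite{ABHX}. Bounding the kernel of restriction to a point, by semicontinuity along a degeneration with reductive limit, is done for decorated principal bundles in \cite{FH}.

Section \ref{sec: examples} contains examples, and Section \ref{sec: applications} gives two applications.

\section{Notation and background}

We work over $\C$.

\paragraph{Filtrations.}
A \emph{filtration} on a finite dimensional vector space $V$ is a function $F:V\setminus 0\to\mathbb{R}$, invariant under scalars, with $F(x+y)\ge\min(F(x),F(y))$. We set $F(0)=\infty$. We write $\bar x$ for the initial class of $x$ in $\gr_FV$. The total weight $\wt F$ is the sum of the values of $F$ on an adapted basis; the sum over any other basis is at most $\wt F$. If $F$ is integer valued, then $\Rees(F)=\bigoplus_a\tau^{-a}\{F\ge a\}$. An operator $N$ \emph{raises $F$ by $r$} if $F(Nx)\ge F(x)+r$ for all $x$.

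Two filtrations $F,G$ have a common adapted basis $(e_i)$. We will use the \emph{minimax principle}: the $i$-th largest of the numbers $F(e_j)-G(e_j)$ is the largest $\lambda$ such that $F\ge G+\lambda$ on some subspace of dimension $i$.

A filtration on each piece of a graded algebra is \emph{multiplicative} if $F(xy)\ge F(x)+F(y)$. It is \emph{linearly bounded} if $|F|$ is at most a constant times the degree. For an algebra $\bigoplus B_k$ of dimension $n+1$ we put
\[ I(F)=\lim_k \frac{(n+1)!}{k^{n+1}}\wt(F|B_k), \]
where $k$ runs through the sufficiently divisible integers.

\paragraph{Adjoint rings.}
A \emph{polarized variety} $(Y,L)$ is a normal projective variety of dimension $n\geq 1$ with an ample, globally generated line bundle. Let $\widetilde Y$ be its functorial resolution, to which all automorphisms lift. We write $K=K_{\widetilde Y}$ and
\[ R_{k,j}=H^0(\widetilde Y,kL+jK). \]
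The degree of $R_{k,j}$ is measured by $k+|j|$ when we speak of linear boundedness. Unless stated otherwise, $v$ runs through the divisorial valuations $c\ord_E$ with $c\in\Q_{\ge0}$, including the trivial one. We denote by $A(v)$ the log discrepancy on $\widetilde Y$. For $j\ge0$, the space $R_{k,j}$ and the numbers $v(x)+jA(v)$ for $x\in R_{k,j}$ do not depend on the resolution.

For a filtration $F$ on a space of sections, put $\varphi_F(v)=\max_{x\neq0}(F(x)-v(x))$. If $F$ is multiplicative and linearly bounded on $\bigoplus R_{k,j}$, we write $\varphi_p=\frac1p\varphi_{F|R_{p,0}}$ and $\varphi=\sup_p\varphi_p$. These functions are bounded. For $x\in R_{k,j}$ with $k,j\ge1$ we define
\[ \Psi_v(x)=v(x)+jA(v)+k\varphi(v),\qquad PF(x)=\inf_v\Psi_v(x). \]
We define $P_pF$ in the same way, with $\varphi_p$ in place of $\varphi$.

\paragraph{Models.}
The Gauss extension of $v$ to $\C(Y)(\tau)$ sends $\sum f_a\tau^a$ to $\min_a(v(f_a)+a)$. Its log discrepancy for the pair $(\widetilde Y\times\A^1,\widetilde Y\times0)$ is $A(v)$. Let $E$ be a component of multiplicity $b_E$ of the central fiber of a normal $\Gm$-equivariant birational model of $\widetilde Y\times\A^1$. Then $b_E^{-1}\ord_E$ is the Gauss extension of a divisorial valuation $v_E$; see \cite[\S4]{BHJ}.

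Let $F$ be a rational valued filtration on $R_{p,0}$. Resolve the fractional ideal generated by the elements $\tau^{-dF(x)}x^d$, where $d$ clears denominators. This gives a smooth equivariant model $\cX\to\widetilde Y\times\A^1$, which is an isomorphism over $\tau\ne0$ and whose central fiber $\cX_0$ has simple normal crossing support. It carries the semiample $\Q$-line bundle $\cM=L+\sum b_E\varphi_p(v_E)E$, and the Gauss extension of any $v$ takes the value $\varphi_p(v)$ on $\cM-L$. We call $(\cX,\cM)$ a \emph{model of $F|R_{p,0}$}.

We will need the following known results.
\begin{enumerate}[(A)]
\item Let $(\cY,\cL)$ be a normal ample test configuration for $(X,L)$, compactified over $\PP^1$, with filtration $F$. Then $\cL^{n+1}=I(F)$, and $\cL$ is nef if $F\ge0$. Put $K^{\log}_{\cY}=K_{\cY/\PP^1}+\cY_{0,\mathrm{red}}-\cY_0$ and $\bar S=-nK_X\cdot L^{n-1}/L^n$. If $(X,L)$ is K-semistable, then
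\[ K^{\log}_{\cY}\cdot\cL^n+\tfrac{\bar S}{n+1}\,\cL^{n+1}\ge0. \]
See \cite{BHJ}.

\item For a multiplicative, linearly bounded filtration $F$ on a finitely generated graded domain, the limit $I(F)$ exists. If $F^{(p)}$ is the multiplicative filtration generated by $F$ in degree $p$, then $I(F^{(p)})\to I(F)$ as $p$ becomes large and divisible \cite{BC}.

\item Let $(\cX,\Delta)$ be a klt pair with rational coefficients, projective over $\A^1$, with $K_{\cX}+\Delta$ relatively big. Its section ring is finitely generated over $\C[\tau]$, and the map to its ample model is a birational contraction \cite{BCHM}.

\item Let $D$ be a smooth prime divisor on a projective manifold $Z$, and let $M$ be a nef and big line bundle whose augmented base locus does not contain $D$. Then $H^0(Z,m(K_Z+D+M))\to H^0(D,m(K_D+M))$ is surjective for all $m\geq1$ \cite[Thm. 4.1]{Tak}.

\item The function $A$ extends to a lower semicontinuous function on the Berkovich space of $\widetilde Y$. Each set $\{A\le C\}$ is compact and consists of valuations of $\C(Y)$. Every point with $A<\infty$ is a limit of divisorial valuations along which $A$ converges \cite{JM,BJ1}.
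\end{enumerate}

\begin{lemma}\label{lemma: approximation}
Let $F$ be multiplicative and linearly bounded, with values in $\frac1d\Z$. For every $q\ge1$ and all sufficiently divisible $p$, we have $\varphi_p\le\varphi\le\varphi_p+(A+1)/q$ on $\{A<\infty\}$. In particular $\varphi$ is continuous on each set $\{A\le C\}$, and $P_pF\to PF$.
\end{lemma}
\begin{proof}
After rescaling $F$ and subtracting a multiple of the degree, we may assume that $F$ is integral and nonpositive. The elements $\tau^{-F(x)}x$ with $x\in R_{p,0}$ generate a graded sequence of ideals $\mathfrak a_p$ on $\widetilde Y\times\A^1$. For the Gauss extension $w$ of $v$ we have $w(\mathfrak a_p)=-p\varphi_p(v)$. For divisible $p$, the asymptotic multiplier ideal $\mathcal J=\mathcal J(\mathfrak a_\bullet^q)$ equals $\mathcal J(\mathfrak a_p^{q/p})$. Hence $w(\mathcal J)\ge-q\varphi_p(v)-A(v)-1$. Subadditivity \cite[\S11.2]{Laz} gives $w(\mathcal J)\le-q\varphi(v)$. This proves the inequality. The last assertion follows because valuations with large $A(v)$ do not contribute to the infima.
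\end{proof}

\section{The main theorem}

\begin{thm}\label{thm: main}
Let $(X,L)$ be a K-semistable polarized manifold of dimension $n$.
\begin{enumerate}[(1)]
\item Some degeneration of $\Lie\Aut(X,L)$ embeds in the Lie algebra of a reductive group that acts faithfully on a projective variety of dimension $n$.
\item At a general point of $X$, the vector fields vanishing to order at least $2$ form a space of dimension at most $n$, and no nonzero vector field vanishes to order at least $3$.
\item We have $\dim\Aut(X)\le n(n+2)$, with equality if and only if $X\cong\PP^n$.
\end{enumerate}
\end{thm}

\begin{remark}
K-semistability is used only to establish the condition called tightness in Definition \ref{defn: tight}. The varieties that occur later in the proof are tight, but we do not claim that they are K-semistable.
\end{remark}

\subsection{An operation on filtrations}

Let $N$ be a nilpotent operator on $V$. Its \emph{monodromy filtration} $W_N$ is the filtration by the weights of an $\mathfrak{sl}_2$-triple with raising operator $N$; see \cite[\S1.6]{Del}. If $Nx=0$, then $W_N(x)$ is the largest $d$ with $x\in N^dV$.

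Let $F$ be a rational valued filtration on $V$, and let $t\in\Q$. Extend $F$ to $V[z^{\pm1}]$ by $F_t(\sum x_iz^i)=\min_i(F(x_i)+ti)$. We define a new filtration by
\[ \Theta_{N,t}F(x)=\max\bigl\{F_t\bigl(e^{N/z}x(z)\bigr)\;:\;x(z)\in V[z],\ x(0)=x\bigr\}. \]
This operation is monotone in $F$ and commutes with adding constants. It is \emph{functorial}: a linear map that commutes with $N$ and does not decrease filtrations has the same property after applying $\Theta_{N,t}$. In the same way, $\Theta_{N,t}$ preserves multiplicativity when $N$ is a derivation.

If $G$ is a direct sum of filtrations on the graded pieces of $\gr_FV$, we write $F+\eps G$ for the function $x\mapsto F(x)+\eps G(\bar x)$. It is a filtration for small $\eps>0$.

\begin{lemma}\label{lemma: theta}
The operation $\Theta_{N,t}$ is well defined and has the following properties.
\begin{enumerate}[(a)]
\item $\wt\Theta_{N,t}F=\wt F$.
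\item If $N^{d+1}=0$ and $N$ raises $F$ by $r$, then $|\Theta_{N,t}F-F|\le d\max(t-r,0)$.
\item $\Theta_{N,1}0=W_N$, where $0$ is the trivial filtration.
\item Suppose that $N$ raises $F$ by $r$, and let $\bar N$ be the induced operator of degree $r$ on $\gr_FV$. For rational $G$ and small rational $\eps>0$,
\[ \Theta_{N,r+\eps t}(F+\eps G)=F+\eps\,\Theta_{\bar N,t}G. \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) After rescaling, $F$ and $t$ are integral. Put $y=z\tau^{-t}$ and
\[ \mathcal E_F=V[\tau^{\pm1},y]\cap e^{-N/z}\bigl(\Rees(F)[y^{\pm1}]\bigr)=\bigoplus_a\tau^{-a}\bigl\{x(z)\in V[z]:F_t(e^{N/z}x(z))\ge a\bigr\}. \]
This is the module of sections of a vector bundle on the punctured plane with coordinates $\tau,y$. It is therefore finitely generated and reflexive over $\C[\tau,y]$, hence locally free. Its restriction to $y=0$ is $\Rees(\Theta_{N,t}F)$, so the maximum in the definition is finite. Since $\det e^{N/z}=1$, the line bundle $\det\mathcal E_F$ is generated by $\tau^{-\wt F}\det V$ away from the origin, and hence everywhere. This gives (a).

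(b) The operators $e^{\pm N/z}$ lower $F_t$ by at most $d\max(t-r,0)$, and $F_t(x(z))\le F(x(0))$.

(c) Complete $N$ to a triple $(N,h,f)$, and let $x$ have weight $\lambda$. The element $w=e^Ne^{-f}e^N$ reverses weights, and
\[ e^{N/z}e^{-zf}x=z^{\lambda/2}z^{-h/2}\,w\,e^{-N}x\in z^\lambda V[z]. \]
So $\Theta_{N,1}0\ge W_N$. Both filtrations have total weight zero, so they are equal.

(d) Rescaling $N$ does not change $\Theta_{N,t}$, because we can rescale $z$. Hence $\Theta_{\bar N,t}G$ is compatible with the grading. Let $F(x)=a$. An optimal polynomial $\bar x(z)$ for $\bar x$ can be chosen homogeneous of degree $a$, where $z$ has degree $r$. Lift its coefficients to get $x(z)$ with $x(0)=x$. The coefficient of $z^i$ in $e^{N/z}x(z)$ has $F\ge a-ir$, and its class in degree $a-ir$ is the corresponding coefficient of $e^{\bar N/z}\bar x(z)$. This proves the inequality $\ge$ at $x$ for small $\eps$. Apply this to a basis adapted to the right-hand side. The two sides have the same total weight by (a), so they are equal.
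\end{proof}

Suppose that $N_1,\dots,N_m$ generate actions of $\Ga$ on a polarized variety $(Y,L)$, and let $t_i\in\Q$. Then
\begin{equation}\label{eq: admissible}
F=\Theta_{N_m,t_m}\cdots\Theta_{N_1,t_1}0
\end{equation}
is a multiplicative filtration on $\bigoplus R_{k,j}$. It has bounded denominators, and it has total weight zero on each $R_{k,j}$. Restriction to general orbits shows that the nilpotency order of $N_i$ on $R_{k,j}$ is $O(k+|j|)$. So $F$ is linearly bounded, by monotonicity and Lemma \ref{lemma: theta}(b) for the trivial filtration.

\subsection{A lower bound on adjoint sections}

Fix $k,j,p\ge1$ and put $V=R_{k,j}$. Consider a function
\[ \psi=\sum_{i\ge0}c_i\varphi_{F_i}, \]
where $F_0$ is a rational valued filtration on $R_{p,0}$ and $c_0=k/(jp)$, while $F_1,F_2,\dots$ are finitely many rational valued filtrations on $V$ and $c_1,c_2,\ldots\in\Q_{\ge0}$ have sum $1-1/j$. Put
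\[ h_\psi(\sigma)=\inf_v\bigl(v(\sigma)+A(v)+\psi(v)\bigr),\qquad\sigma\in V. \]
Let $N$ generate an action of $\Ga$ on $(Y,L)$. We write $\Theta=\Theta_{N,t}$ and $\Theta\psi=\sum c_i\varphi_{\Theta F_i}$.

\begin{lemma}\label{lemma: extension}
If $G$ is a rational valued filtration on $V$ with $h_\psi\le G$, then $h_{\Theta\psi}\le\Theta G$.
\end{lemma}
\begin{proof}
The statement is homogeneous under rescaling $t$ and all the filtrations by a large integer. It therefore suffices to assume that they are integral, and to prove that $h_{\Theta\psi}(\sigma)\ge a\in\Z$ implies $\Theta G(\sigma)\ge a-1$.

Let $M_0=pL$ and $M_i=kL+jK$ for $i\ge1$. Then $M=\sum c_iM_i$ satisfies $K+M=kL+jK$. The modules $\mathcal E_{F_i}$ from the proof of Lemma \ref{lemma: theta} generate fractional ideals $\mathfrak b_i$ on $\widetilde Y\times\A^2$. On $H=\{y=0\}$ these restrict to the ideals generated by $\Rees(\Theta F_i)$.

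The section $\tau^{-a}\sigma\,d\tau$ belongs to the multiplier ideal $\mathcal J(H,\prod\mathfrak b_i^{c_i}|_H)$. Indeed, this can be checked on $\Gm$-invariant divisors over $H$. For vertical divisors it follows from $h_{\Theta\psi}(\sigma)>a-1$. For horizontal ones it holds because $pL$ is globally generated, $\sigma\in V$, and $\sum_{i\ge1}c_i<1$.

Take a log resolution $Z$ of $H$ and the $\mathfrak b_i$. Write $\mathfrak b_i\mathcal O_Z=\mathcal O_Z(-B_i)$, and let $H'$ be the strict transform of $H$. Each $M_i-B_i$ is globally generated, and $M_0-B_0$ is big over $\A^2$. Kawamata--Viehweg vanishing gives
\[ H^1\bigl(Z,K_Z+M-\lfloor\textstyle\sum c_iB_i\rfloor\bigr)=0. \]
So the residue map to $H'$ is surjective on global sections. It follows that $\tau^{-a}\sigma$ extends to an element $\tilde\sigma\in V[\tau^{\pm1},y]$ such that $\tilde\sigma\,d\tau\wedge dy$ belongs to $\mathcal J(\prod\mathfrak b_i^{c_i})$. Taking a homogeneous component, we may write $\tilde\sigma=\tau^{-a}\sigma(z)$ with $\sigma(z)\in V[z]$ and $\sigma(0)=\sigma$.

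The operator $e^{N/z}$ comes from a birational automorphism of $\widetilde Y\times\A^2$ over $\A^2$, and it maps $\mathcal E_{F_i}$ into $\Rees(F_i)[y^{\pm1}]$. Given $v$, take its Gauss extension with value $1$ on $\tau$ and $0$ on $y$, and transport it by this automorphism. Write $e^{N/z}\sigma(z)=\sum\sigma_iz^i$. The multiplier ideal condition at the transported valuation gives
\[ v(\sigma_i)+ti-a+A(v)+1+\psi(v)>0\qquad\text{for all }i. \]
Hence $G(\sigma_i)+ti\ge h_\psi(\sigma_i)+ti\ge a-1$ for all $i$, as required.
\end{proof}

\begin{lemma}\label{lemma: lower bound}
Let $F$ be as in \eqref{eq: admissible}, let $V=R_{k,j}$ with $k,j\ge1$, and put $\psi=\frac kj\varphi_p+(1-\frac1j)\varphi_{F|V}$. Then $h_\psi\le F$ and $P_pF\le PF\le F$ on $V$.
\end{lemma}
\begin{proof}
For the trivial filtration, $h_\psi\le0$ follows by taking the trivial valuation. Lemma \ref{lemma: extension} and induction give $h_\psi\le F$ in general. Since $\varphi_{F|V}(v)\ge F(\sigma)-v(\sigma)$, we have $h_\psi\ge\frac1jP_pF+(1-\frac1j)F$. Thus $P_pF\le F$, and we conclude by Lemma \ref{lemma: approximation}.
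\end{proof}

\subsection{K-semistability forces equality}

\begin{defn}\label{defn: tight}
A \emph{quadruple} $(Y,L,T,\fh)$ consists of a polarized variety, a torus $T$ acting on $(Y,L)$, and a $T$-stable Lie algebra $\fh$ that acts on $(Y,L)$ and is faithful on $Y$. It comes with a decomposition $\fh=\ft\oplus\fm$, where $\ft\subset\Lie T$ and $\fm$ is a $T$-stable subspace all of whose $T$-eigenvectors generate actions of $\Ga$.

A filtration is \emph{admissible} if it has the form \eqref{eq: admissible} with eigenvectors $N_i\in\fm$. The quadruple is \emph{tight} if every admissible $F$ satisfies $F=PF$ on $R_{k,j}$ for all $k,j\ge1$.
\end{defn}

By Lemma \ref{lemma: lower bound}, tightness is the inequality $F\le PF$. For fixed $F$ and $v$, consider the function
\begin{equation}\label{eq: concave}
s\longmapsto\sup\bigl\{(F(x)-v(x)-jA(v))/k\;:\;0\neq x\in R_{k,j},\ j=sk\bigr\},\qquad s\in\Q_{\ge0}.
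\end{equation}
It is concave by multiplicativity, and $F\le PF$ says that it is maximal at $s=0$ for every $v$. In that case it is nonincreasing. Also, it is enough to check $F\le PF$ when $j$ divides $k$.

A polarized manifold $(X,L)$ gives a quadruple as follows. Replace $L$ by a very ample multiple that is linearized for the identity component of $\Aut(X,L)$. Let $\fh$ be the Lie algebra of this group and let $T$ be a maximal torus. The centralizer of $T$ is the product of $T$ and a unipotent group $U$. We take $\ft=\Lie T$, and we let $\fm$ be the sum of $\Lie U$ and the nonzero weight spaces.

The next lemma is related to the comparison between test configurations and general filtrations in \cite{BJ1,Tru}. We give a direct proof of what we need.

\begin{lemma}\label{lemma: semistable}
Let $(X,L)$ be K-semistable, and let $s>0$ be small and rational. Let $G$ be a rational valued, multiplicative, linearly bounded filtration on $\bigoplus_kR_{k,-sk}$, with $G\ge k$ in degree $k$. For divisible $p$ put
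\[ G_p(x)=\inf_v\Bigl(v(x)+skA(v)+\tfrac kp\,\varphi_{G|R_{p,-sp}}(v)\Bigr),\qquad x\in R_{k,0}. \]
Then $I(G)\le\bigl(1+\frac{s\bar S}{n+1}\bigr)^{n+1}\sup_pI(G_p)$.
\end{lemma}
\begin{proof}
Let $(\cX,\cM)$ be a model of $G|R_{p,-sp}$, so that $\cM$ extends the ample class $L-sK$. The pair $(\cX,\cX_{0,\mathrm{red}})$ is log canonical. Hence the Rees algebra of $\lfloor G_p\rfloor$ is, in divisible degrees, the section ring of $\cM+sK^{\log}_{\cX}$ over $\A^1$. Over $\A^1$ this divisor is $\Q$-linearly equivalent to $s(K_{\cX}+\Delta)$. Here $\Delta$ is the sum of $\cX_{0,\mathrm{red}}-\eta\cX_0$, for a small $\eta>0$, and a general $\Q$-divisor equivalent to $\cM/s$.

By (C), the ample model is a normal test configuration $(\cY,\cL)$ for $(X,L)$, and $\cL$ is the pushforward of $\cM+sK^{\log}_{\cX}$. We have $G\ge k$ and $G_p\ge k$. So $\cM$ and $\cL$ are nef on the compactifications, and $\cL^{n+1}=I(G_p)>0$. On a common resolution, the projection formula and (A) give
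\[ \cM\cdot\cL^n=\cL^{n+1}-sK^{\log}_{\cY}\cdot\cL^n\le\Bigl(1+\frac{s\bar S}{n+1}\Bigr)\cL^{n+1}. \]
By the Khovanskii--Teissier inequality, $\cM^{n+1}(\cL^{n+1})^n\le(\cM\cdot\cL^n)^{n+1}$. Finally $\cM^{n+1}\to I(G)$ as $p\to\infty$, by (B).
\end{proof}

\begin{prop}\label{prop: tight}
The quadruple of a K-semistable polarized manifold is tight.
\end{prop}
\begin{proof}
Suppose not. Then there are an admissible $F$, a valuation $v$, a nonzero $\sigma\in R_{k_0,j_0}$ with $k_0,j_0\geq1$, and a rational $\delta>0$ such that $F(\sigma)\ge\Psi_v(\sigma)+j_0\delta$. Let $\eps>0$ be such that $\varphi(v)-\eps$ is rational. For $x\in R_{k,j}$, with $j$ of either sign, define
\[ U(x)=v(x)+k(\varphi(v)-\eps)+j(A(v)+\delta),\qquad G=\min(F,U). \]
The filtration $U$ is additive on products, and $G$ is multiplicative. For small rational $s\ge0$, let $c(s)=-I(G)$, computed on $\bigoplus_kR_{k,-sk}$. Since $F$ has total weight zero,
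\[ c(s)=\lim_k\frac{(n+1)!}{k^{n+1}}\sum_i\max\bigl(F(e_i)-U(e_i),0\bigr), \]
where $(e_i)$ is a basis of $R_{k,-sk}$ adapted to $F$ and $U$. We make three observations.

First, $c(0)>0$. Indeed, some $x\in R_{k,0}$ has $F(x)>U(x)$. If $b/a$ is a small positive constant, then $F-U$ is at least a fixed positive multiple of the degree on $x^aR_{b,0}$. The minimax principle gives the claim.

Second, $F(\sigma)\ge U(\sigma)$. So multiplication by $\sigma^{sk/j_0}$ embeds $R_{k,-sk}$ in $R_{k(1+sk_0/j_0),0}$ without decreasing $F-U$. The minimax principle gives
\[ c(s)\le(1+sk_0/j_0)^{n+1}c(0). \]

Third, form $G_p$ as in Lemma \ref{lemma: semistable}. Lemma \ref{lemma: lower bound} for the polarization $p(L-sK)$ shows that $G_p\le F$. Evaluating the infimum at $v$ shows that $G_p\le U-s\delta k$ on $R_{k,0}$. Since $F-U\le\eps k$ on $R_{k,0}$, it follows that
\[ I(G_p)\le-(1+s\delta/\eps)\,c(0). \]

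Now apply Lemma \ref{lemma: semistable} to $G+Ck$, with $C$ large and independent of $s$. We obtain
\begin{multline*}
(n+1)C(L-sK)^n-(1+sk_0/j_0)^{n+1}c(0)\\
\le\Bigl(1+\frac{s\bar S}{n+1}\Bigr)^{n+1}\Bigl((n+1)CL^n-(1+s\delta/\eps)c(0)\Bigr).
\end{multline*}
The two sides agree at $s=0$. We have $(L-sK)^n=(1+s\bar S)L^n+O(s^2)$, so the terms containing $C$ cancel to first order. Comparing derivatives and dividing by $c(0)$ gives
\[ \bar S+\delta/\eps\le(n+1)k_0/j_0. \]
This is false for small $\eps$.
\end{proof}

\subsection{Degenerating a tight quadruple}

Fix a tight quadruple $(Y,L,T,\fh)$ and a nonzero eigenvector $N_0\in\fm$. The filtration $W=W_{N_0}$ is admissible, integral and $T$-invariant. In this subsection $\varphi$, $\varphi_p$ and $\Psi_v$ refer to $W$.

\begin{lemma}\label{lemma: finite generation}
There is a big line bundle $L_1=k_1L+j_1K$ with $j_1\ge2$ such that $B=\bigoplus_lH^0(\widetilde Y,lL_1)$ and $\bar B=\gr_WB$ have the following properties.
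\begin{enumerate}[(1)]
\item The ring $\bar B$ is reduced. The algebra $\Rees(W|B)$ is normal and is generated over $\C[\tau]$ in degree one.
\item For each minimal prime $\fp\subset\bar B$ there is a divisorial valuation $v$ such that $\Psi_v\ge W$ is integral on $B$, and $\Psi_v(x)=W(x)$ if and only if $\bar x\notin\fp$.
\item For each such $\fp$ and each $T$-eigenvector $x\in B_l$, there is a $T$-eigenvector $\sigma$ such that $\bar\sigma$ and $\overline{\sigma x}$ are not in $\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $k_0\geq1$ with $K+k_0L$ big. To begin with, let $B$ be the section ring of any multiple of $K+k_0L$. Tightness gives $W=\inf_v\Psi_v$ on $B$. Thus $W(x^m)=mW(x)$, and $\bar B$ is reduced.

Choose $C$ so large that $A(v)>C$ implies $mA(v)+mk_0\varphi_1(v)>W(x)+m$ for all nonzero $x\in R_{mk_0,m}$. By (E) and Lemma \ref{lemma: approximation}, the function $v\mapsto\Psi_v(x)$ is lower semicontinuous on the compact set $\{A\le C\}$, with minimum $W(x)$. Let $\Omega(x)$ be its set of minimizers. If $\bar x\bar y\ne0$, then $\Omega(xy)=\Omega(x)\cap\Omega(y)$. By compactness, for each minimal prime $\fp$ there is a valuation $v_\fp$ that lies in $\Omega(x)$ whenever $\bar x\notin\fp$.

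Put $e(x)=\Psi_{v_\fp}(x)-W(x)\ge0$. Suppose that $\bar x\in\fp$. Since $\bar B$ is reduced and $\fp$ is minimal, there is a homogeneous $\bar\sigma\notin\fp$ with $\bar\sigma\bar x=0$. Then $e(x)-e(\sigma x)$ is a positive integer. After finitely many such multiplications we reach an element whose initial class is not in $\fp$. Hence $e(x)$ is a positive integer. If $x$ is an eigenvector, then each $\sigma$ can be chosen to be one. This proves (2) and (3), apart from the divisoriality of $v_\fp$. It also shows that $v_\fp$ is integral on $\C(Y)$.

Choose $p$ with $k_0(\varphi-\varphi_p)\le1/4$ on $\{A\le C\}$, and let $(\cX,\cM)$ be a model of $W|R_{p,0}$. The Gauss extension of $v_\fp$ is integral and has value $1$ on $\tau$. Its center therefore lies on a single component $E$ of $\cX_0$, and $b_E=1$. We have $\varphi_p(v_\fp)=\varphi_p(v_E)$ and $v_\fp(x)\ge v_E(x)$ for all sections $x$. If the center is not $E$, then integrality also gives $A(v_\fp)\ge A(v_E)+1$. For $x\in R_{mk_0,m}$ with $\bar x\notin\fp$ this would imply
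\[ W(x)=\Psi_{v_\fp}(x)\ge\Psi_{v_E}(x)+3m/4>W(x), \]
which is absurd. So $v_\fp=v_E$.

Call the components $E$ that arise in this way \emph{essential}. For them $\varphi(v_E)$ is rational, and $W$ is the minimum of the corresponding $\Psi_{v_E}$. Define
\[ \Delta=\sum_{E\text{ essential}}\bigl(\tfrac12+k_0(\varphi-\varphi_p)(v_E)\bigr)E+\sum_{E\text{ not essential}}\tfrac34E,\qquad Q=K_{\cX}+\Delta+k_0\cM-\tfrac12\cX_0. \]
Let $\Delta_E$ be the coefficient of $E$ in $\Delta$. For $x\in R_{mk_0,m}$, the element $\tau^{-a}x$ is a section of $mQ$ if and only if
\[ v_E(x)+mA(v_E)+mk_0\varphi_p(v_E)+m\Bigl(\frac12+\frac{\Delta_E-1}{b_E}\Bigr)\ge a\qquad\text{for all }E. \]
For essential $E$ this says that $\Psi_{v_E}(x)\ge a$. For the other $E$ the last term is at least $m/4$, so the inequality follows from $W(x)\ge a$ by our choices of $p$ and $C$. Thus $\Rees(W|B)$ is the section ring of a multiple of $Q$.

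The coefficients of $\Delta$ lie in $[\frac12,\frac34]$, the class $\cM$ is semiample, and $\cX_0$ is principal. So this ring is normal, and it is finitely generated by (C). It remains to take for $L_1$ a sufficiently divisible multiple of $K+k_0L$.
\end{proof}

Put $\cY=\Proj\Rees(W|B)$ and $\cL=\mathcal O(1)$. This is a flat family over $\A^1$. Its general fiber is birational to $Y$, and its central fiber is $\Proj\bar B$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, applied at the vertex of the cone, the central fiber is connected in codimension one.

The operator induced by $N_0$ on $\bar B$ and the grading by $W$ extend uniquely to an action of $\mathfrak{sl}_2$. Multiplication commutes with these two operators, and hence with the third. So $\mathrm{SL}_2$ acts on the algebra $\bar B$.

For $0\neq N\in\fh$, let $r(N)$ be the largest integer $r$ such that $N$ raises $W$ by $r$ on $B_1$, or equivalently on $B$. Then $N$ induces a nonzero derivation $\bar N$ of $\bar B$, which preserves each minimal prime.

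\begin{lemma}\label{lemma: faithful}
If $N\in\fm$ is a nonzero eigenvector, then $\bar N$ is nonzero on $\bar B/\fp$ for every minimal prime $\fp$.
\end{lemma}
\begin{proof}
Suppose that $\bar N\bar B\subset\fp$. Put $r=r(N)$, and let $v$ be the valuation attached to $\fp$. We first prove that, for $l,d\ge1$,
\begin{equation}\label{eq: purity}
\ker\bar N\cap\bar N^d\bar B_l\subset\bar N^d\fp_l.
\end{equation}
Write $V=B_l=R_{k,j}$, so that $j\ge2$. Let $\sigma\in V$ be such that $\bar\sigma$ belongs to the left-hand side. In particular $\bar\sigma\in\fp$. Fix a rational number $0<\eta<1/(2d)$, and define two filtrations on $V$:
\[ G(x)=\begin{cases}W(x)&\text{if }\bar x\in\C\bar\sigma,\\W(x)-\frac12&\text{otherwise,}\end{cases}\qquad
W^\flat(x)=\begin{cases}W(x)&\text{if }\bar x\in\fp,\\W(x)-\frac\eta2&\text{otherwise.}\end{cases} \]
The operator $N$ raises both by $r$. By Lemma \ref{lemma: finite generation}(2), we have $G\le\Psi_v-\frac12$ and $W^\flat=\min(W,\Psi_v-\frac\eta2)$. Consider
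\[ \psi=\tfrac kj\varphi_p+\bigl(1-\tfrac1j-\eta\bigr)\varphi_{W|V}+\eta\,\varphi_G. \]
Since $G\le W$, Lemma \ref{lemma: lower bound} gives $h_\psi\le W$. Evaluating the infimum at $v$ gives $h_\psi\le\Psi_v-\frac\eta2$. Hence $h_\psi\le W^\flat$.

Let $\Theta=\Theta_{N,r+\eps}$. By Lemma \ref{lemma: extension},
\[ \Theta W^\flat(\sigma)\ge h_{\Theta\psi}(\sigma)\ge\tfrac1jP_p(\Theta W)(\sigma)+\bigl(1-\tfrac1j-\eta\bigr)\Theta W(\sigma)+\eta\,\Theta G(\sigma). \]
The filtration $\Theta W$ is admissible. Letting $p\to\infty$ and using tightness, we get
\[ \Theta W^\flat(\sigma)\ge(1-\eta)\,\Theta W(\sigma)+\eta\,\Theta G(\sigma). \]
For small $\eps$, Lemma \ref{lemma: theta}(c),(d) computes all three terms. We have $\Theta W(\sigma)\ge W(\sigma)+\eps d$. We have $\Theta G(\sigma)\ge W(\sigma)$, because the class of $\sigma$ in $\gr_GV$ is killed by the induced operator. Finally $\gr_{W^\flat}V=\fp_l\oplus(\bar B/\fp)_l$. So $\Theta W^\flat(\sigma)=W(\sigma)+\eps d'$, where $d'$ is the largest integer with $\bar\sigma\in\bar N^{d'}\fp_l$. Therefore $d'\ge(1-\eta)d>d-1$, which proves \eqref{eq: purity}.

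Suppose that $x\in\bar B_l$ satisfies $\bar N^{d+1}x=0$ with $d\ge1$. By \eqref{eq: purity}, we can subtract an element of $\fp$ to arrange that $\bar N^dx=0$. By induction, $\ker\bar N$ surjects onto $\bar B/\fp$.

Since $\bar B$ is reduced, $\bar N$ is nonzero on some component. By connectedness in codimension one, we can choose $\fp$ as above and a minimal prime $\fp'$ with the following properties: $\bar N$ is nonzero on $\bar B/\fp'$, and $\fp+\fp'$ lies in a prime $\mathfrak q$ with $\dim\bar B/\mathfrak q=n$. Let $B'$ be the kernel of $\bar N$ on $\bar B/\fp'$. It is a domain of transcendence degree at most $n$, and it surjects onto $\bar B/\mathfrak q$. This surjection must then be injective. But $\bar N$ is nonzero and locally nilpotent on $\bar B/\fp'$, so $B'$ contains a nonzero element of the form $\bar Nx$. This element maps to zero, because $\bar N\bar B\subset\fp\subset\mathfrak q$. This is a contradiction.
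\end{proof}

\subsection{Passing to a component}

Choose a minimal prime $\fp$. Let $Y'$ be the normalization of $\Proj\bar B/\fp$, and let $L'$ be the pullback of $\cL$. The torus $T'=T\times\Gm$ acts on $(Y',L')$. The function $\tau$ is $T$-invariant and is a local equation of the chosen component at its generic point. So a subtorus of $T$ that acts trivially on $Y'$ acts trivially on $\cY$, and hence on $Y$.

The function $r$ is a $T$-invariant Lie algebra filtration on $\fh$. Its associated graded algebra is
\[ \fh'=\ft\oplus\fm',\qquad\fm'=\gr_r\fm. \]
This is a degeneration of $\fh$, and it acts on $(Y',L')$. The action on $Y'$ is faithful. Indeed, the kernel is spanned by $T'$-eigenvectors. By the Jordan decomposition it suffices to consider elements of $\ft$ and eigenvectors in $\fm'$, and these are covered by the previous paragraph and Lemma \ref{lemma: faithful}. We call the quadruple $(Y',L',T',\fh')$ a \emph{specialization} of $(Y,L,T,\fh)$ along $N_0$.

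\begin{prop}\label{prop: inheritance}
Every specialization of a tight quadruple is tight.
\end{prop}
\begin{proof}
Let $F'=\Theta_{\bar N_q,t_q}\cdots\Theta_{\bar N_1,t_1}0$ be admissible for $Y'$, where the $N_i\in\fm$ are eigenvectors. We use the symbol $F'$ on any space on which the $\bar N_i$ act. Put $r_i=r(N_i)$. For rational $\eps>0$, consider the admissible filtration
\[ F^\eps=\Theta_{N_q,r_q+\eps t_q}\cdots\Theta_{N_1,r_1+\eps t_1}W \]
for $Y$. By Lemma \ref{lemma: theta}, we have $|F^\eps-W|\le C\eps l$ on $B_l$, with $C$ independent of $\eps$ and $l$. For each fixed $l$ we also have $F^\eps=W+\eps F'$ on $B_l$ when $\eps$ is small.

Let $\mathcal Z$ be a functorial log resolution of $(\cY,\cY_0)$, and let $D\subset\mathcal Z$ be the strict transform of the chosen component. Then $D$ is a resolution of $Y'$, and the vector fields $\tau^{-r_i}N_i$ lift to $\mathcal Z$. Fix a divisorial valuation $u$ on $D$ and a nonzero $\sigma'\in H^0(D,m(K_D+kL'))$. We must prove that
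\begin{equation}\label{eq: goal}
F'(\sigma')\le u(\sigma')+mA_D(u)+mk\varphi'(u),
\end{equation}
where $\varphi'$ is the function attached to $F'$. Since $F'$ is $\Gm$-invariant, we may assume that $\sigma'$ is homogeneous, of weight $a$ say.

\medskip\noindent\emph{Step 1: lifting the section.}
Let $V$ be the space of sections of $m(K+k\cL)$ on the fiber of $\mathcal Z$ over $1$. It is a subspace of $H^0(\widetilde Y,m(K+kL_1))$. We regard $\sigma\in V$ as the rational $\cL^{mk}$-valued pluricanonical form $\sigma\wedge(d\tau/\tau)^m$ on $\mathcal Z$. For a divisorial valuation $w$ over $\mathcal Z$, we write $w^{\log}(\sigma)$ for the order of this form plus $mA_{\mathcal Z}(w)$. For $x\in B_l$, we write $w(x)$ for its order as a rational section of $\cL^l$.

Define a filtration on $V$ by $W_1=\min_Eb_E^{-1}\ord_E^{\log}$, where $E$ runs through the components of $\mathcal Z_0$. Each $N_i$ raises $W_1$ by $r_i$. We claim that $W\ge W_1$. Let $w$ be the Gauss extension of $v$. Tightness gives $\varphi_{W|B_1}(v)\le j_1A(v)+k_1\varphi(v)$, and so
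\[ \Psi_v(\sigma)\ge v(\sigma)+mA(v)+mk\,\varphi_{W|B_1}(v)=w^{\log}(\sigma)\ge W_1(\sigma). \]
The last inequality holds because $(\mathcal Z,\mathcal Z_{0,\mathrm{red}})$ is log canonical. The claim follows by taking the infimum over $v$.

Compactify over $\PP^1$, and twist $\cL$ at infinity so that it is ample on the compactification of $\cY$. By (D), the section $\sigma'$ extends to a homogeneous section $\tau^{-a}\sigma$ of $m(K_{\mathcal Z}+D+k\cL)$, with $\sigma\in V$. Then $W_1(\sigma)=a$. The difference of two such extensions has positive logarithmic order along every component of $\mathcal Z_0$. So $\sigma'\mapsto\bar\sigma\in\gr_{W_1}V$ is a well defined linear map, and it commutes with the $\bar N_i$. Functoriality and Lemma \ref{lemma: theta}(d) now give
\begin{equation}\label{eq: lift}
F^\eps(\sigma)\ge a+\eps F'(\sigma')\qquad\text{for small }\eps.
\end{equation}

\medskip\noindent\emph{Step 2: lifting the valuation.}
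If $u$ is trivial, put $w_\eps=\ord_D$. Otherwise write $u=c\ord_E$. Choose a smooth model of $\mathcal Z$ with local coordinates $y,e$ at the generic point of $E$, such that $y=0$ is the strict transform of $D$ and $\tau$ is a unit times $ye^b$. Let $w_\eps$ be the monomial valuation with $w_\eps(e)=\eps c$ and $w_\eps(\tau)=1$. If $f$ is regular at this point and nonzero on $D$, then $w_\eps(f)\le\eps u(f|_D)$, with equality when $\eps$ is small depending on $f$. Taking residues gives
\[ w_\eps^{\log}(\sigma)\le a+\eps\bigl(u(\sigma')+mA_D(u)\bigr). \]

The restriction $v_\eps$ of $w_\eps$ to $\C(Y)$ is divisorial or trivial. Since the function \eqref{eq: concave} for $F^\eps$ and $v_\eps$ is nonincreasing,
\[ F^\eps(\sigma)\le v_\eps(\sigma)+mA(v_\eps)+mk\sup_{l,\;x\in B_l}\frac{F^\eps(x)-v_\eps(x)}{l}. \]
There is a constant $\gamma$ with $w_\eps=v_\eps+\gamma l$ on each $B_l$. Moreover $v_\eps(\sigma)+mA(v_\eps)+mk\gamma\le w_\eps^{\log}(\sigma)$. To see this, take a model $Z$ of $Y$ on which $v_\eps$ is a multiple of the order along a smooth divisor $E'$, and use that $(Z\times\A^1,E'\times\A^1+Z\times0)$ is log canonical. Combining these inequalities with \eqref{eq: lift}, we get
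\[ F'(\sigma')\le u(\sigma')+mA_D(u)+mk\beta_\eps,\qquad\text{where}\quad\beta_\eps=\sup_{l,\;x\in B_l}\frac{F^\eps(x)-w_\eps(x)}{\eps l}. \]
So \eqref{eq: goal} will follow once we show that $\limsup_{\eps\to0}\beta_\eps\le\varphi'(u)$.

\medskip\noindent\emph{Step 3: bounding $\beta_\eps$.}
Fix a divisible integer $p$. In degrees $l$ divisible by $p$, let $H^\eps\le F^\eps$ be the filtration on $B$ generated by $F^\eps|B_p$. Let $H'$ be the filtration on $\bar B$ generated by $F'|\bar B_p$. Choose a basis $(x_i)$ of $B_p$ whose initial classes form a basis adapted to $F'$.

For small $\eps$ we have $F^\eps(x_i)\le w_\eps(x_i)+\eps p\varphi'(u)$. If $\bar x_i\in\fp$, this holds because $w_\eps(x_i)\ge W(x_i)+1-O(\eps)$. Otherwise $w_\eps(x_i)=W(x_i)+\eps u(\bar x_i)$, and it holds by functoriality for the restriction to $Y'$. Consequently
\begin{equation}\label{eq: H upper}
H^\eps\le w_\eps+\eps l\varphi'(u)\qquad\text{on }B_l.
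\end{equation}
Lifting a monomial basis of $\bar B_l$ adapted to $H'$, and using $\wt(W|B_l)=0$, we also get $I(H^\eps)\ge\eps I(H')$.

We claim that $I(H')\to0$ as $p\to\infty$. Let $\fp_i$ be the minimal primes of $\bar B$. Multiplying by elements supported on a single component, and restricting to the components, gives injections
\[ \textstyle\bigoplus_i(\bar B/\fp_i)_{l-p}\longrightarrow\bar B_l\longrightarrow\bigoplus_i(\bar B/\fp_i)_l. \]
Their cokernels have dimension $O(l^{n-1})$, and they lower multiplicative filtrations by at most a constant. So $I(H')$ and $I(F')=0$ are the sums of the corresponding quantities for the quotient filtrations on the domains $\bar B/\fp_i$. The claim follows from (B).

Suppose now that $\beta_\eps>\varphi'(u)+\delta$ for some $\delta>0$ and arbitrarily small $\eps$. For such an $\eps$, choose $\rho\in B_d$ with $F^\eps(\rho)-w_\eps(\rho)\ge\eps d(\varphi'(u)+\delta)$. Let $Q_b\subset B_b$ be spanned by lifts of a homogeneous basis of $(\bar B/\fp)_b$. Its nonzero elements have initial class outside $\fp$. Since $u$ is linearly bounded on sections of multiples of $L'$, we have $F^\eps-w_\eps\ge-C'\eps b$ on $Q_b$, with $C'$ independent of $\eps$ and $b$.

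Choose $\kappa>0$ with $(1-\kappa)(\varphi'(u)+\delta)-C'\kappa>\varphi'(u)+\delta/2$. Let $l=id+b$ tend to infinity through multiples of $p$, with $b/l\to\kappa$. By \eqref{eq: H upper}, we have $F^\eps\ge H^\eps+\eps l\delta/2$ on the subspace $\rho^iQ_b$. The minimax principle gives
\[ 0=I(F^\eps)\ge I(H^\eps)+\eps\theta\ge\eps\bigl(I(H')+\theta\bigr),\qquad\theta=\tfrac{n+1}{2}\,\delta\kappa^n(L')^n. \]
The constant $\theta>0$ does not depend on $p$ or $\eps$. Choosing first $p$ large and then $\eps$ small, we reach a contradiction.
\end{proof}

\subsection{End of the proof}

The \emph{rank} of a quadruple is the dimension of the image of $T$ in $\Aut(Y)$. It is at most $n$, and it does not decrease under specialization. Let $T_0$ be the identity component of the kernel of the action of $T$ on $\fm$. Let $G(Y)\subset\Aut(Y)$ be the identity component of the group of automorphisms that preserve $L$ up to isomorphism and commute with $T_0$. This is a linear algebraic group whose Lie algebra contains $\fh$. We denote by $\fu(Y)$ the Lie algebra of its unipotent radical.

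\begin{lemma}\label{lemma: termination}
Any tight quadruple can be taken by finitely many specializations to one with $\fh\cap\fu(Y)=0$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop: inheritance}, specialization can be iterated. Among the resulting quadruples of maximal rank, choose one for which $\dim(\fh\cap\fu(Y))$ is minimal. Suppose that the intersection is nonzero. It contains a $T$-eigenvector $N_0$, which is nilpotent and therefore lies in $\fm$. We specialize along $N_0$.

For each minimal prime $\fp$, the tori $T$ and $T\times\Gm$ have the same image in the automorphism group of the corresponding component. So there are a rational cocharacter $h_\fp$ of $T$ and a constant $c_\fp$ such that $W(x)=\langle\chi,h_\fp\rangle+c_\fp l$ whenever $x\in B_l$ has weight $\chi$ and $\bar x\notin\fp$. By Lemma \ref{lemma: finite generation}(2),(3), it follows that
\[ \Psi_{v_\fp}(x)=\langle\chi,h_\fp\rangle+c_\fp l \]
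for every nonzero $x\in B_l$ of weight $\chi$. Thus $W=\min_\fp\Psi_{v_\fp}$ is constant on each weight space. This identifies $\bar B/\fp$ with the subring $B^\fp\subset B$ spanned by the weight spaces on which $\Psi_{v_\fp}=W$.

Let $N\in\fm$ be nonzero of weight $\alpha$. Lemma \ref{lemma: faithful} shows that $r(N)=\langle\alpha,h_\fp\rangle$ for every $\fp$. Hence all differences $h_\fp-h_{\fp'}$ are rational cocharacters of $T_0$. So each $B^\fp_l$ is a sum of weight spaces of $T_0$, and is preserved by $G(Y)$. The rational map $Y\dashrightarrow Y'$ defined by $B^\fp\subset B$ is dominant and generically finite. We obtain a homomorphism $G(Y)\to G(Y')$ with finite kernel, which identifies $\fh$ with $\fh'$.

The preimage of $\fu(Y')$ lies in $\fu(Y)$. On the other hand, the action of $\mathrm{SL}_2$ on $Y'$ commutes with $T'_0$, because its raising operator and its grading do. So $\bar N_0$ belongs to an $\mathfrak{sl}_2$-triple in $\Lie G(Y')$, and it does not lie in $\fu(Y')$. Hence $\dim(\fh'\cap\fu(Y'))<\dim(\fh\cap\fu(Y))$, contrary to our choice.
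\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: tight} and Lemma \ref{lemma: termination}, the quadruple of $(X,L)$ specializes in finitely many steps to a quadruple $(Y,L_Y,T,\fh)$ with $\fh\cap\fu=0$, where $\fu=\fu(Y)$. Put $\fg=\Lie G(Y)$. The algebra $\fh$ is a degeneration of $\Lie\Aut(X,L)$. It embeds in $\fg/\fu$, which is the Lie algebra of a Levi subgroup of $G(Y)$. This proves (1).

For a smooth point $y$ and a space $\mathfrak a$ of vector fields, let $\mathfrak a_{y,i}$ be the subspace of those that vanish to order at least $i$ at $y$. The algebra $\fg_{y,2}$ is the Lie algebra of the kernel of the isotropy representation, which is a normal unipotent subgroup of the stabilizer of $y$. So $\fg_{y,2}$ is orthogonal to $\fg_{y,1}$ for the trace form of a faithful representation of $G(Y)$. The radical of this form is $\fu$. Hence $\fh_{y,2}$ embeds in $(\fg/\fg_{y,1})^\vee$, and $\dim\fh_{y,2}\le n$.

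Suppose that $0\ne\xi\in\fh_{y,3}$. Its image in $\fg/\fu$ is nonzero and nilpotent. By the Jacobson--Morozov theorem, some bracket $[\xi,\eta]$ with $\eta\in\fg$ has nonzero semisimple image. But $[\xi,\eta]$ lies in $\fg_{y,2}$, and so it is nilpotent. Therefore $\fh_{y,3}=0$.

We now transfer these bounds to $X$. In each specialization, the Rees module of the filtration $r$ is a free $\C[\tau]$-module of relative vector fields on $\cY$. Its fibers are the Lie algebras before and after specializing. On the smooth locus of $\cY\to\A^1$, which meets the chosen component, taking relative jets is a map of vector bundles. The dimension of its kernel is upper semicontinuous. So both bounds hold for $\Lie\Aut(X,L)$ at a general point $x\in X$. The stabilizer of $x$ in $\Aut^0(X)$ is linear, so every vector field that vanishes at $x$ belongs to $\Lie\Aut(X,L)$. This proves (2).

Filtering $H^0(X,T_X)$ by the order of vanishing at $x$ gives $\dim\Aut(X)\le n+n^2+n$. Suppose that equality holds. Then the orbit of $x$ is open, and its stabilizer surjects onto $\mathrm{GL}(T_xX)$. Choose a one-dimensional torus in the stabilizer that acts on $T_xX$ by nontrivial homotheties, and local coordinates $z_i$ that linearize it. In these coordinates $H^0(X,T_X)$ is the sum of all constant fields, all linear fields, and an $n$-dimensional $\mathfrak{gl}_n$-stable space of quadratic fields. The only such space consists of the products of $\sum z_i\partial_i$ with linear forms. Thus $H^0(X,T_X)\cong\mathfrak{sl}_{n+1}$, and the isotropy algebra is that of a point of $\PP^n$. The open orbit is then isomorphic to $\PP^n$, so it is all of $X$. The converse is clear, and (3) follows.
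\end{proof}

\section{Examples}\label{sec: examples}

\begin{example}[Sharpness]
Projective space attains all the bounds of Theorem \ref{thm: main}. The bound on vector fields vanishing to order $2$ is also attained by $(\PP^1)^n$, with any polarization.
\end{example}

\begin{example}[A nonreductive semistable surface]
Let $E$ be the nonsplit extension of the trivial line bundle by itself on an elliptic curve $C$, and let $X=\PP(E)$. Scaling the extension class degenerates $X$ smoothly to $C\times\PP^1$, which has a metric of constant scalar curvature in every K\"ahler class. So every ample class $c_1(L)$ on $X$ contains metrics whose scalar curvature is arbitrarily close to a constant. By \cite{Don}, the pair $(X,L)$ is K-semistable. The identity component of $\Aut(X,L)$ is $\Ga$. Thus part (1) of the theorem cannot be strengthened to reductivity. In this example one can take $\mathrm{PGL}_2$ acting on $C\times\PP^1$.
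\end{example}

\begin{example}[Instability without tori]\label{example: unipotent}
Let $e\ge3$. The group $U=\Ga^{e+1}$ acts on the Hirzebruch surface $\mathbb F_e$ by $(b,z)\mapsto(b,z+f(b))$, where $\deg f\le e$. It fixes the negative section pointwise and acts trivially on the tangent spaces along it. Blow up three points of this section, and then a general point of one exceptional curve. The resulting surface $X$ has $\Aut^0(X)=U$. So it has no nontrivial product test configurations, and the classical Futaki invariant gives no obstruction.

However, the vector field $(b-b_0)^3\partial_z$ vanishes to order $3$ along the general fiber $b=b_0$. By Theorem \ref{thm: main}, every polarization of $X$ is K-unstable. The same holds for every polarization of $X\times Z$, where $Z$ is any projective manifold.
\end{example}

\section{Applications}\label{sec: applications}

We first restate the jet bound for automorphisms.

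\begin{prop}
Let $X$ be a projective manifold with a K-semistable polarization, and let $x\in X$ be general. Then restriction defines a closed immersion of the stabilizer $\Aut^0(X)_x$ into $\Aut(\mathcal O_{X,x}/\fm_x^3)$.
\end{prop}
\begin{proof}
The kernel acts trivially on $T_xX$, so it is unipotent and in particular connected. Its Lie algebra consists of the vector fields vanishing to order at least $3$ at $x$. It is zero by Theorem \ref{thm: main}(2).
\end{proof}

The order of vanishing at a general point is a birational invariant of a group action. Example \ref{example: unipotent} is therefore an instance of the following general obstruction.

\begin{prop}
Let $H$ be a connected algebraic group acting faithfully on a variety $Z$ of dimension $n$. Suppose that $\dim H>n(n+2)$, or that at a general point of $Z$ some nonzero element of $\Lie H$ vanishes to order at least $3$. Let $X$ be any projective $H$-manifold that is equivariantly birational to $Z$. Then every polarization $L$ of $X$ is K-unstable, and
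\[ \inf_{\omega\in c_1(L)}\int_X\bigl(S(\omega)-\bar S\bigr)^2\,\omega^n>0, \]
where $S(\omega)$ is the scalar curvature of the K\"ahler metric $\omega$.
\end{prop}
\begin{proof}
The hypothesis passes to $X$, so $(X,L)$ is K-unstable by Theorem \ref{thm: main}. A test configuration with negative Donaldson--Futaki invariant gives a positive lower bound for the integral, by \cite{Don}.
\end{proof}

For instance, let $M$ be a line bundle on a projective manifold of dimension $n-1$, with $h^0(M)>n(n+2)$. The vector group $H^0(M)$ acts on the total space of $M$ by translations. No smooth projective equivariant birational model of this action has a K-semistable polarization.

\end{document}
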